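# Uniqueness of 2-Calabi-Yau categorifications for cluster algebras of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Reiten proved that an acyclic cluster algebra has only one algebraic 2-Calabi-Yau categorification. We prove the same for the quiver of any word in a simply laced Dynkin diagram, in good characteristic. This covers the cluster algebras of Grassmannians and, in types $ADE$, those of unipotent cells, double Bruhat cells and the Hernandez-Leclerc categories. In particular, Amiot's conjecture holds for all categorifications of these cluster algebras in its original form, with no Calabi-Yau structure assumed on an enhancement. The proof rests on a vanishing theorem for the second Hochschild cohomology of the Ginzburg dg algebra of a word, which we deduce from the absence of traces on Dynkin preprojective algebras. We extend the uniqueness theorem to locally bounded cluster-tilting subcategories of infinite rank.

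## 1. Introduction

Many cluster algebras are studied through a triangulated 2-Calabi-Yau category whose cluster-tilting objects model the seeds. The same cluster algebra often receives such a category from several sources. For a Grassmannian, one can use modules over a preprojective algebra [GLS], Cohen-Macaulay modules over an order [JKS], or a quiver with potential [Am1]. It is natural to ask whether the cluster algebra determines the category.

For acyclic quivers it does. By the recognition theorem of Keller and Reiten [KR2], an algebraic 2-Calabi-Yau category having a cluster-tilting object with acyclic quiver is the cluster category of that quiver. Two questions grew out of this theorem. Amiot asked whether every algebraic 2-Calabi-Yau category with a cluster-tilting object comes from a quiver with potential [Am2, Question 2.20]. Šťovíček and van Roosmalen, in their study of directed cluster-tilting subcategories, asked whether uniqueness persists in infinite rank [SvR, §1.1].

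In this paper we prove uniqueness for the main non-acyclic examples from Lie theory. We work over an algebraically closed field $k$.

**Definition 1.1.** A *categorification* of a quiver $Q$ is a pair $(\mathcal C,\mathcal T)$ where:

- $\mathcal C$ is an algebraic, Hom-finite, Krull-Schmidt, 2-Calabi-Yau triangulated category;
- $\mathcal T=\operatorname{add}\{T_x\}_{x\in Q_0}$ is a cluster-tilting subcategory with quiver $Q$;
- no cluster-tilting subcategory reachable from $\mathcal T$ has loops or 2-cycles in its quiver.

Let $\Delta$ be a disjoint union of Dynkin diagrams of type $ADE$. A word $\mathbf i$ in the vertices of $\Delta$, not necessarily reduced, defines a quiver with potential $(Q_{\mathbf i},W_{\mathbf i})$, recalled in §4. The characteristic of $k$ is *good* for $\Delta$ if it is not $2$ when a component has type $D$, not $2$ or $3$ for $E_6$ and $E_7$, and not $2$, $3$ or $5$ for $E_8$. In type $A$ every characteristic is good.

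**Theorem 1.2.** *Assume that the characteristic of $k$ is good for $\Delta$, and let $Q$ be mutation equivalent to $Q_{\mathbf i}$. Then $Q$ has exactly one categorification, up to triangle equivalences matching the objects $T_x$. Its underlying category is Amiot's cluster category $\mathcal C_{Q_{\mathbf i},W_{\mathbf i}}$, and this category has a unique dg enhancement up to quasi-equivalence.*

Up to mutation, the quivers $Q_{\mathbf i}$ include the mutable parts of the quivers of:

- all Grassmannians, from the words $(1\,2\cdots r)^s$ in type $A_r$;
- the unipotent cells of simply laced semisimple groups, from reduced words [BIRS, GLS];
- the double Bruhat cells and double Bott-Samelson cells of these groups [BFZ, SW];
- the Hernandez-Leclerc categories $\mathscr C_\ell$ of type $ADE$, from powers of a Coxeter word [HL].

The hypothesis on mutations can be replaced by one on a single endomorphism algebra.

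**Theorem 1.3.** *Assume that the characteristic of $k$ is good for $\Delta$. Let $\mathcal C$ be an algebraic, Hom-finite, Krull-Schmidt, 2-Calabi-Yau triangulated category. If $\mathcal C$ has a cluster-tilting object whose endomorphism algebra is the Jacobian algebra of $(Q_{\mathbf i},W_{\mathbf i})$, then $\mathcal C\simeq\mathcal C_{Q_{\mathbf i},W_{\mathbf i}}$ as triangulated categories.*

### 1.1. Earlier work

For reduced words, the stable categories constructed in [BIRS, GLS] were identified with cluster categories of quivers with potential in [Am1, ART]. Those proofs use the given Frobenius category. Theorem 1.2 applies to an arbitrary category with the right quiver.

The closest general result is due to Keller and Liu [KL], building on [KY, VdB]; see also Tomonaga [To]. They prove a variant of Amiot's conjecture in characteristic zero, assuming that a dg enhancement carries a right Calabi-Yau structure. Together with a uniqueness theorem for nondegenerate potentials, such as [La], this gives uniqueness among categories having such an enhancement. That structure is a class in dual cyclic homology, and Serre duality on the triangulated category does not provide it. Here it is not assumed, and neither is the existence of a potential.

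Recognition theorems of other kinds are known when the endomorphism algebra is hereditary [Ha] or self-injective [JM].

### 1.2. Dg models and Hochschild cohomology

In §3 we recover a categorification from a dg path category. It has the same generators as a Ginzburg dg algebra, but its differential is unknown. For the quiver of a word there is a grading for which the lowest term of this differential is forced to be Ginzburg's. As in intrinsic formality arguments (see [ST, §4]), the higher terms are then controlled by Hochschild cohomology. The main step is the following theorem, proved in §5.

**Theorem 1.4.** *In good characteristic, the Ginzburg dg algebra $\Gamma_{\mathbf i}$ of $(Q_{\mathbf i},W_{\mathbf i})$ satisfies $HH^2(\Gamma_{\mathbf i})=0$.*

We show that this space is a quotient of the positive degree part of $\Pi/[\Pi,\Pi]$, where $\Pi$ is the preprojective algebra of $\Delta$. The vanishing of that part is the only point at which we need the characteristic to be good, or need more of $\Delta$ than being a forest. We make no claim for general Kac-Moody types or in bad characteristic.

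### 1.3. Infinite rank

A cluster-tilting subcategory is *locally bounded* if each of its indecomposables has nonzero morphisms to and from only finitely many others. In §7 we prove:

**Theorem 1.5.** *Let $Q$ be a countable quiver. Assume that every finite set of vertices lies in a finite full subquiver satisfying the hypotheses of Theorem 1.2. If $(\mathcal C,\mathcal T)$ and $(\mathcal C',\mathcal T')$ are categorifications of $Q$ with $\mathcal T$ and $\mathcal T'$ locally bounded, then $\mathcal C\simeq\mathcal C'$ as triangulated categories.*

## 2. Preliminaries and basic results

All categories and functors are $k$-linear. Paths are composed from left to right, and modules are right modules. An arrow $x\to y$ in the quiver of $\mathcal T$ stands for an irreducible morphism $T_y\to T_x$.

### 2.1. Mutations and reductions

Let $\mathcal T$ be a cluster-tilting subcategory of a Hom-finite Krull-Schmidt 2-Calabi-Yau category $\mathcal C$. Every object $X$ lies in a triangle $T^1\to T^0\to X\to T^1[1]$ with $T^0,T^1\in\mathcal T$ [KR1]. Every $T_x$ lies in exchange triangles [IY]

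$$T_x\to B_x\to T_x^*\to T_x[1],\qquad T_x^*\to B'_x\to T_x\to T_x^*[1]. \tag{2.1}$$

If there is no loop at $x$, then $T_x\to B_x$ is a source map and $B'_x\to T_x$ is a sink map in $\mathcal T$. In a categorification, mutation of cluster-tilting subcategories induces Fomin-Zelevinsky mutation of their quivers [BIRS, §II.1; Pa].

Let $J$ be a finite set of vertices and put $\mathcal Z=\operatorname{add}\{T_x\}_{x\notin J}$. The Iyama-Yoshino reduction $\mathcal C_{[\mathcal Z]}=\mathcal Z^{\perp_1}/[\mathcal Z]$ is 2-Calabi-Yau, and it is algebraic if $\mathcal C$ is. Its cluster-tilting subcategories correspond to those of $\mathcal C$ containing $\mathcal Z$; see [IY] and [SvR, §4]. Hence a categorification of $Q$ induces a categorification of the full subquiver on $J$.

### 2.2. Ginzburg dg algebras

Given a quiver $Q$, let $\widetilde Q$ be the graded quiver with:

- the arrows $a\colon x\to y$ of $Q$, in degree $0$;
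- a reverse arrow $a^*\colon y\to x$ for each of them, in degree $-1$;
- a loop $t_x$ at each vertex, in degree $-2$.

The Ginzburg dg algebra of a finite potential $W$ is $k\widetilde Q$ with differential

$$da=0,\qquad da^*=\partial_aW,\qquad dt_x=e_x\sum_a(aa^*-a^*a)e_x. \tag{2.2}$$

It is homologically smooth and bimodule 3-Calabi-Yau [Ke, Theorem 6.3]. Consequently

$$HH^2\cong HH_1. \tag{2.3}$$

Suppose that the Jacobian algebra is finite-dimensional. Then $\mathcal C_{Q,W}$ is the perfect derived category of the completed Ginzburg dg algebra, modulo the objects with finite-dimensional total cohomology. It is Hom-finite and 2-Calabi-Yau, and it has a cluster-tilting object whose endomorphism algebra is the Jacobian algebra. It is a categorification of $Q$ if $W$ is nondegenerate [Am1, KeY].

A potential is *rigid* if every cycle of positive length is a sum of commutators in the Jacobian algebra. Rigid potentials are nondegenerate [DWZ].

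### 2.3. Traces on preprojective algebras

Choose signs $\varepsilon_{ij}=-\varepsilon_{ji}$ for adjacent vertices $i,j$ of $\Delta$. The preprojective algebra $\Pi$ has arrows $h_{ij}\colon i\to j$ and a relation $\sum_j\varepsilon_{ij}h_{ij}h_{ji}=0$ for each $i$. It is graded by path length.

**Theorem 2.1** ([MOV]; see also [Sc]). *If $\Delta$ is of Dynkin type and the characteristic is good, then $\Pi/[\Pi,\Pi]$ vanishes in positive degrees.*

## 3. The dg model of a cluster-tilting subcategory

In this section, $\mathcal C$ is a Hom-finite Krull-Schmidt 2-Calabi-Yau category with a pretriangulated dg enhancement $\mathcal D$. We fix a locally bounded cluster-tilting subcategory $\mathcal T$ whose quiver $Q$ has no loops or 2-cycles.

Let $\Gamma$ be the dg category with objects $T_x$ and morphism complexes $\tau_{\le0}\mathcal D(T_x,T_y)$, and put $\Lambda=H^0\Gamma$. The two propositions below are variants of results in [Pa, KY, VdB, KL]. We include proofs, because we need them in infinite rank and without a Calabi-Yau structure on $\mathcal D$.

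For $X\in\mathcal C$, consider the $\Gamma$-module $\widehat X=\tau_{\le0}\mathcal D(-,X)$. A triangle $X\to Y\to Z\to X[1]$ gives a triangle

$$\operatorname{cone}(\widehat X\to\widehat Y)\to\widehat Z\to\operatorname{coker}(H^0\widehat Y\to H^0\widehat Z)\to\qquad\text{in }D(\Gamma).$$

The third term vanishes if $X\in\mathcal T$, so every $\widehat X$ is perfect.

Applying this to (2.1) shows that the simple module $S_x$ is perfect, and that

$$S_x\otimes^{\mathbf L}_\Gamma\Lambda\cong\big(T_x\to B_x\to B'_x\to T_x\big). \tag{3.1}$$

The right side is a complex of projective $\Lambda$-modules in degrees $-3,\dots,0$. Its differentials are radical maps, since the middle one factors through $T_x^*$.

By local boundedness, each cohomology module of a perfect $\Gamma$-module is finite-dimensional. As the simples are perfect, $\operatorname{per}\Gamma$ is closed under truncations. Let $\mathcal N\subseteq\operatorname{per}\Gamma$ consist of the objects with finite-dimensional total cohomology.

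**Proposition 3.1.** *The functor $\pi\colon\operatorname{per}\Gamma\to\mathcal C$ induced by $\Gamma\to\mathcal D$ gives an equivalence $\operatorname{per}\Gamma/\mathcal N\simeq\mathcal C$. Hence $\Gamma$ determines $\mathcal D$, together with the objects $T_x$, up to quasi-equivalence.*

*Proof.* The natural map $P\to\mathcal D(-,\pi P)$ is an isomorphism on cohomology in all sufficiently negative degrees. Indeed, this holds for representable $P$, and hence for all perfect $P$.

If $P\in\mathcal N$, it follows that $\operatorname{Hom}(\mathcal T,\pi P[n])=0$ for all $n\ll0$. Since $\mathcal T$ is cluster-tilting, $\pi P=0$. Thus $\pi$ descends to the quotient.

For any perfect $P$ and $n\ll0$, the maps $P\leftarrow\tau_{\le n}P\to\widehat{\pi P}$ have cones in $\mathcal N$. They give a natural isomorphism $P\cong\widehat{\pi P}$ in the quotient. The natural map $\pi\widehat X\to X$ is invertible for $X\in\mathcal T$, and the triangle $T^1\to T^0\to X\to T^1[1]$ shows that it is invertible for all $X$. So $X\mapsto\widehat X$ is a quasi-inverse.

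The equivalence is induced by a dg functor, which gives the last assertion. $\square$

**Proposition 3.2.** *The dg category $\Gamma$ is quasi-equivalent, preserving the vertices, to a completed path category $(\widehat{k\widetilde Q},d)$. Here $d$ is continuous and sends each generator to a series of paths of length at least two. If $Q$ has no multiple arrows, the quadratic part of $dt_x$ is*

$$e_x\sum_a(\lambda_a\,aa^*-\mu_a\,a^*a)e_x\qquad\text{with all }\lambda_a,\mu_a\in k^\times. \tag{3.2}$$

*Proof.* Let $\mathcal B$ be the full dg subcategory of the dg derived category of $\Gamma$ on the simples. Let $\Phi$ be the contravariant functor to $\mathcal B$-modules given by $P\mapsto\operatorname{RHom}(P,S_?)$. The map

$$\operatorname{RHom}(P,N)\to\operatorname{RHom}_{\mathcal B}(\Phi N,\Phi P)$$

is invertible for simple $N$ by the Yoneda lemma, and hence for $N\in\mathcal N$. For perfect $N$ we have $N=\operatorname{holim}\tau_{\ge-n}N$ and $\Phi N=\operatorname{hocolim}\Phi(\tau_{\ge-n}N)$. So the map is invertible for perfect $N$ too.

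Replace $\mathcal B$ by its minimal strictly unital $A_\infty$-model. The modules $\Phi\widehat T_x$ have one-dimensional cohomology, so for degree reasons they are the augmentation modules. Their derived morphism complexes are computed by the dual bar construction. This is the completed path category with generators dual to $\operatorname{Ext}^n(S_x,S_y)$, $n\ge1$, placed in degree $1-n$. Its differential has no linear part. By (3.1), the generators are the arrows of $\widetilde Q$.

In the absence of multiple arrows, the quadratic part of $dt_x$ has the shape (3.2) for some scalars. We must show that they are nonzero. Compute the left side of (3.1) from the exact sequence

$$0\to\bigoplus_v v\,\widehat{k\widetilde Q}\to e_x\widehat{k\widetilde Q}\to S_x\to0,$$

where $v$ runs over the generators starting at $x$. The result is a minimal complex of projectives. Its leftmost map has one component for each arrow $a$ ending at $x$, and this component is $\pm\mu_aa$ modulo $\operatorname{rad}^2\Lambda$.

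Minimal complexes are unique up to isomorphism, so this map is the source map $T_x\to B_x$. Its components are irreducible, and thus $\mu_a\ne0$. The same argument in $\mathcal C^{\mathrm{op}}$ gives $\lambda_a\ne0$. $\square$

We call $(\widehat{k\widetilde Q},d)$ the *minimal model* of $(\mathcal D,\mathcal T)$. By the uniqueness of minimal $A_\infty$-models, it is unique up to isomorphisms fixing the vertices.

## 4. The quiver of a word

Let $\mathbf i=(i_1,\dots,i_\ell)$ be a word in $\Delta$. After shrinking $\Delta$, we may assume that every letter occurs; a good characteristic stays good. A position $x\in\{1,\dots,\ell\}$ is *frozen* if it is the last occurrence of its letter.

**Construction 4.1** (compare [BFZ, BIRSm]). The quiver $Q^+$ has vertices $1,\dots,\ell$ and two kinds of arrows.

1. There is a *horizontal* arrow $z_x$ from $x$ to the previous occurrence of the same letter, whenever that exists.
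2. For each edge $\{i,j\}$ of $\Delta$, take the subword of $\mathbf i$ on the letters $i,j$, and split it into maximal runs $R_1,\dots,R_N$ of equal letters. Let $x_p$ be the position in $\mathbf i$ of the last letter of $R_p$. There are *vertical* arrows $\alpha_p\colon x_p\to x_{p+1}$ for $1\le p\le N-1$.

We suppress the edge from the notation. Note that $x_1<\dots<x_N$, and that $x_p$ is frozen exactly when $p\ge N-1$.

We write $\zeta$ for a horizontal path whose endpoints are clear from the context. The *faces* are the cycles $F_p=\alpha_p\alpha_{p+1}\zeta$, for $1\le p\le N-2$. Put $\varepsilon_p=\varepsilon_{ij}$ if $\alpha_p$ goes from the letter $i$ to the letter $j$. Let $W^+=\sum\varepsilon_pF_p$, summed over all faces of all edges.

Deleting the frozen vertices from $(Q^+,W^+)$ gives $(Q_{\mathbf i},W_{\mathbf i})$.

These quivers have no loops, 2-cycles or multiple arrows. For $1\le p\le N-2$ we have

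$$\partial_{\alpha_p}W^+=\varepsilon_p(\alpha_{p+1}\zeta-\zeta\alpha_{p-1}), \tag{4.1}$$

where the second term is omitted if $p=1$.

Give horizontal arrows *weight* $0$ and vertical arrows weight $1$. Set $\operatorname{wt}a^*=2-\operatorname{wt}a$ and $\operatorname{wt}t_x=2$. Then the differential (2.2) preserves weight. There are only finitely many paths of each weight.

**Lemma 4.2.** *The following hold in $Q_{\mathbf i}$.*

1. *A cycle of positive length has weight at least $2$, with equality only for rotations of faces.*
2. *A path parallel to an arrow $a$ has weight at least $\operatorname{wt}a$, with equality only for $a$.*
3. *Each face is a full subquiver.*
4. *The horizontal arrows and the arrows $\alpha_1$ form a forest. The arrow $\alpha_{p+1}$ lies in $Q_{\mathbf i}$ if and only if $F_p$ does.*

*Proof.* (1) Horizontal arrows decrease the position and vertical arrows change the letter. So a cycle has weight at least $2$. A cycle of weight $2$ is a rotation of $\alpha_p\zeta\alpha_q\zeta$, where both arrows belong to the same edge and $p<q$. Then $x_q\le x_{p+1}$, so $q=p+1$.

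(2) This is clear for horizontal $a$. A path parallel to $\alpha_p$ contains a vertical arrow. If it has the form $\zeta\alpha_q\zeta$, then $x_q\le x_p$ and $x_{q+1}\ge x_{p+1}$. Hence $q=p$ and both horizontal paths are trivial.

(3) The vertices of $F_p$ are $x_{p+1}$ and a string of consecutive occurrences of the other letter. The only arrows of this edge at $x_{p+1}$ are $\alpha_p$ and $\alpha_{p+1}$.

(4) The first claim holds because $\Delta$ is a forest. Both conditions in the second claim say that $p\le N-4$. $\square$

## 5. A vanishing theorem

We compare the uncompleted Ginzburg dg algebra $\Gamma_{\mathbf i}$ with a relative Ginzburg dg algebra $\Gamma^+$ that retains the frozen vertices. The generators of $\Gamma^+$ are:

- the arrows of $Q^+$;
- an arrow $a^*$ for each arrow $a$ other than the arrows $\alpha_{N-1}$;
- a loop $t_x$ at each non-frozen vertex.

The differential is given by (2.2) with the potential $W^+$. This makes sense, and squares to zero, because each $\alpha_{N-1}$ joins two frozen vertices. If $e$ is the sum of the frozen idempotents, then $\Gamma_{\mathbf i}=\Gamma^+/\Gamma^+e\Gamma^+$.

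### 5.1. The Hochschild homology of $\Gamma^+$

Let $R$ be the path algebra of the horizontal arrows. In this subsection, $P_x=e_xR$ and $S_x$ is its simple top. Let $M$ be the projective $R$-bimodule freely generated by the remaining generators of $\Gamma^+$, so that $\Gamma^+=T_R(M)$ as a graded algebra.

The differential does not decrease the number of tensor factors. The part preserving this number makes $M$ a complex of projective bimodules. It is given by (4.1) on the $\alpha_p^*$, and by

$$t_x\mapsto z_xz_x^*-z_{x^+}^*z_{x^+}.$$

Here $x^+$ is the next occurrence of the letter $i_x$, and the first term is omitted if $z_x$ does not exist. It vanishes on the other generators.

**Lemma 5.1.** *Every composition factor $S_y$ of the cohomology of $S_x\otimes_RM^{\otimes_Rr}$ satisfies $y\ge x+r$.*

*Proof.* By dévissage it suffices to treat $r=1$. The complex $S_x\otimes_RM$ has one term $P_y$ for each generator of $M$ from $x$ to $y$. Terms of the differential that begin with a horizontal arrow vanish in it. It is therefore a direct sum of complexes of the following two kinds.

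Suppose that $x=x_p$ for some edge, with $p\le N-1$. The generators $\alpha_{p-1}^*$ and $\alpha_p$ contribute the inclusion $P_{x_{p-1}}\to P_{x_{p+1}}$, whose left term is omitted if $p=1$. The composition factors of the cokernel are the positions in the run $R_{p+1}$, and these are larger than $x$. For $p=N$ there is no contribution.

Suppose that $x$ is not frozen. The generators $t_x$ and $z_{x^+}^*$ contribute the inclusion $P_x\to P_{x^+}$, with cokernel $S_{x^+}$. $\square$

**Proposition 5.2.** *The total cohomology of $\Gamma^+$ is finite-dimensional, and $HH_*(\Gamma^+)$ vanishes in positive weight.*

*Proof.* In each weight, the filtration by the number of tensor factors is finite. So it suffices to prove both claims for the associated graded dg algebra $A=T_R(M)$. By Lemma 5.1, $M^{\otimes r}$ is acyclic for $r\ge\ell$. This gives the first claim.

Consider the exact sequence of bimodules

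$$0\to A\otimes_RM\otimes_RA\to A\otimes_RA\to A\to0.$$

It shows that, in tensor degree $r\ge1$, the Hochschild complex of $A$ is quasi-isomorphic to the cone of an endomorphism of $M^{\otimes r}\otimes^{\mathbf L}_{R^e}R$.

Filter $R$ by the endpoints of paths. This is a filtration by two-sided ideals, with subquotients $Re_x\otimes_kS_x$. Hence $M^{\otimes r}\otimes^{\mathbf L}_{R^e}R$ is an iterated extension of the complexes $(S_x\otimes_RM^{\otimes r})e_x$. These are acyclic by Lemma 5.1. $\square$

### 5.2. Cycles through the frozen vertices

**Lemma 5.3.** *The algebra $B=eH^0(\Gamma^+)e$, graded by weight, is a graded quotient of $\Pi$.*

*Proof.* Let $\zeta_x$ be the horizontal path to $x$ from the last occurrence of its letter. For adjacent $i,j$, take $p\in\{N-2,N-1\}$ such that $\alpha_p$ goes from the letter $i$ to the letter $j$. Put $h_{ij}=\zeta_{x_p}\alpha_p\in B$. If there is no such arrow, which happens only for $N=2$, put $h_{ij}=0$.

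Descending induction on $q$, using (4.1), gives

$$\zeta_{x_q}\alpha_q=h_{ij}\,\zeta_{x_{q+1}} \tag{5.1}$$

for every $\alpha_q$ from the letter $i$ to the letter $j$. Hence a path from a frozen vertex to a vertex $y$ equals a product of elements $h_{ij}$ followed by $\zeta_y$. In particular, the $h_{ij}$ and the frozen idempotents generate $B$.

It remains to check the preprojective relation at a letter $i$. Let $x$ be its last occurrence. For a neighbour $j$, write $x=x_m$ in the notation of the edge $\{i,j\}$, so that $m\in\{N-1,N\}$.

If $m\ge3$, then $F_{m-2}$ is the only face of this edge containing $z_x$. By (5.1), it contributes $\varepsilon_{ij}h_{ij}h_{ji}$ to $z_x\,\partial_{z_x}W^+$.

If $m\le2$, no face of this edge contains $z_x$, and we claim that $h_{ij}h_{ji}=0$. For $N=2$, one of the factors is zero. For $N=3$, the product is $\alpha_2\zeta\alpha_1$, and $\alpha_2\zeta=0$ by (4.1).

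Thus $\sum_j\varepsilon_{ij}h_{ij}h_{ji}=z_x\,\partial_{z_x}W^+=0$ if $z_x$ exists. If it does not, then $m\le2$ for every $j$, and all terms vanish. $\square$

*Proof of Theorem 1.4.* We use Hochschild complexes relative to the semisimple algebra spanned by the vertices. They have bases consisting of closed paths divided into segments. The complex of $\Gamma^+$ surjects onto that of $\Gamma_{\mathbf i}$. The kernel $K$ is spanned by the basis elements that pass through a frozen vertex. By Proposition 5.2, the connecting map

$$HH_1(\Gamma_{\mathbf i})\to H_0(K)$$

is an isomorphism in positive weight.

The space $H_0(K)$ is spanned by cycles of $Q^+$ through a frozen vertex. Rotating such a cycle does not change its class, so we may assume that it starts at a frozen vertex. We obtain a surjection $e(kQ^+)e\to H_0(K)$, which sends non-closed paths to zero. It kills commutators and the differentials of elements of degree $-1$ in $e\Gamma^+e$. Therefore $H_0(K)$ is a quotient of $B/[B,B]$. By Lemma 5.3 and Theorem 2.1, it vanishes in positive weight.

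In weight zero, $\Gamma_{\mathbf i}$ is the path algebra of an acyclic quiver, and its $HH_1$ is zero. So $HH_1(\Gamma_{\mathbf i})=0$, and (2.3) finishes the proof. $\square$

We also obtain the existence part of Theorem 1.2. For reduced words, the rigidity of the potential is in [BIRSm].

**Corollary 5.4.** *The category $\mathcal C_{Q_{\mathbf i},W_{\mathbf i}}$ is a categorification of $Q_{\mathbf i}$.*

*Proof.* The algebra $H^0(\Gamma_{\mathbf i})$ is a quotient of $H^0(\Gamma^+)$. By Proposition 5.2 it is finite-dimensional, and its cycles of positive length are sums of commutators. Its arrow ideal is nilpotent because of the weight grading, so it is the Jacobian algebra. Thus $W_{\mathbf i}$ is Jacobi-finite and rigid, and §2.2 applies. $\square$

## 6. Uniqueness in finite rank

Let $\mathcal C,\mathcal D,\mathcal T$ and $\Lambda$ be as in §3, with $Q=Q_{\mathbf i}$. For a face $F$, let $\Lambda_F$ be the quotient of $\Lambda$ by the vertices outside $F$. We will use the following condition:

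$$(\operatorname{rad}\Lambda_F)^{n}=0\quad\text{for every face }F,\text{ where }n\text{ is the length of }F. \tag{$*$}$$

**Lemma 6.1.** *Condition $(*)$ holds if $(\mathcal C,\mathcal T)$ is a categorification of $Q_{\mathbf i}$. It also holds if $\Lambda$ is the Jacobian algebra of $(Q_{\mathbf i},W_{\mathbf i})$.*

*Proof.* By Lemma 4.2(3), the quiver of $\Lambda_F$ is an oriented $n$-cycle. In the second case all paths of length $n-1$ vanish in $\Lambda_F$.

In the first case, the reduction at the vertices outside $F$ is a categorification of this cycle. The cycle is mutation equivalent to a Dynkin quiver of type $D_n$, or $A_3$ if $n=3$. By [KR2], the reduction is a cluster category of Dynkin type. There every indecomposable object has endomorphism algebra $k$. Hence all paths of length $n$ vanish in $\Lambda_F$. $\square$

**Proposition 6.2.** *Assume $(*)$. After rescaling the generators of the minimal model, we have $d=d_0+d_1+d_2+\cdots$, where $d_r$ raises weight by $r$ and $d_0$ is the differential of $\Gamma_{\mathbf i}$.*

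*Proof.* If a path $p$ occurs in $da^*$, then $ap$ is a cycle of $Q_{\mathbf i}$. A path occurring in $dt_x$ is a rotation of $a^*p$, with $p$ parallel to $a$. So Lemma 4.2(1) and (2) show that $d$ does not lower weight, and that its weight-preserving part is

$$d_0a^*=\sum_{F\ni a}c_{a,F}\,\partial_aF,\qquad d_0t_x=e_x\sum_a(\lambda_a\,aa^*-\mu_a\,a^*a)e_x.$$

The scalars $\lambda_a,\mu_a$ are nonzero by Proposition 3.2.

Let $F=a_1\cdots a_n$ be a face. The coefficient of its rotation starting with $a_s$ in the equation $d_0^2t_x=0$ gives

$$\lambda_{a_s}c_{a_s,F}=\mu_{a_{s-1}}c_{a_{s-1},F}\qquad(s\in\mathbb Z/n). \tag{6.1}$$

So the $c_{a,F}$ with $a\in F$ are either all zero or all nonzero. If they were all zero, the defining relations of $\Lambda_F$ would involve only paths of length at least $2n-1$. This contradicts $(*)$. Hence they are nonzero, and (6.1) yields

$$\prod_{a\in F}\lambda_a/\mu_a=1. \tag{6.2}$$

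Rescaling $t_x$ multiplies $\lambda_a$ for the arrows starting at $x$, and $\mu_a$ for the arrows ending at $x$. We can therefore arrange that $\lambda_a=\mu_a$ on the forest of Lemma 4.2(4). Applying (6.2) successively to $F_1,F_2,\dots$ for each edge, we find that $\lambda_a=\mu_a$ for all arrows.

Rescaling the $a^*$ now gives $\lambda_a=\mu_a=1$. By (6.1), $c_{a,F}=c_F$ is then independent of $a$. Thus $d_0$ is the Ginzburg differential of the potential $\sum c_FF$.

Finally, for each edge and for $p=1,2,\dots$ in turn, rescale $\alpha_{p+1}$ and $\alpha_{p+1}^*$ by inverse scalars so that $c_{F_p}=\varepsilon_p$. This does not affect the earlier faces or those of other edges. $\square$

**Theorem 6.3.** *Assume $(*)$ and that the characteristic is good. Then the minimal model of $(\mathcal D,\mathcal T)$ is isomorphic to the completion of $\Gamma_{\mathbf i}$, by an isomorphism fixing the vertices.*

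*Proof.* Let $\operatorname{Der}$ be the complex of derivations of $\Gamma_{\mathbf i}$ that vanish on the vertices. Since $\Gamma_{\mathbf i}$ is a dg path algebra, there is an exact sequence

$$\bigoplus_xH^1(e_x\Gamma_{\mathbf i}e_x)\to H^1(\operatorname{Der})\to HH^2(\Gamma_{\mathbf i}).$$

The left term vanishes for degree reasons, and the right term by Theorem 1.4. So $H^1(\operatorname{Der})=0$.

Suppose that $d=d_0+d_r+d_{r+1}+\cdots$ with $r\ge1$. The equation $d^2=0$ shows that $d_r$ is a cocycle in $\operatorname{Der}$. Hence $d_r=d_0\xi-\xi d_0$ for a derivation $\xi$ of degree $0$ and weight $r$.

Let $\varphi_r$ be the continuous automorphism with $\varphi_r(v)=v+\xi(v)$ on generators. Then $\varphi_rd\varphi_r^{-1}-d_0$ raises weight by at least $r+1$.

We repeat this step for $r=1,2,\dots$. There are finitely many paths of each weight, so the completed path algebra is complete for the weight filtration. The infinite composite of the $\varphi_r$ therefore converges to an automorphism, and it conjugates $d$ to $d_0$. $\square$

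*Proof of Theorems 1.2 and 1.3.* Suppose first that the quiver is $Q_{\mathbf i}$, and choose any enhancement $\mathcal D$ of $\mathcal C$. Under the hypotheses of either theorem, Lemma 6.1 and Theorem 6.3 identify the minimal model with the completed Ginzburg dg algebra. By Proposition 3.1, $\mathcal D$ is quasi-equivalent to the standard enhancement of $\mathcal C_{Q_{\mathbf i},W_{\mathbf i}}$, compatibly with the objects $T_x$. This proves Theorem 1.3. With Corollary 5.4, it proves Theorem 1.2 for $Q_{\mathbf i}$.

For general $Q$, fix a mutation sequence from $Q$ to $Q_{\mathbf i}$. It turns categorifications of one quiver into categorifications of the other, without changing the category. Triangle equivalences commute with mutation, so the result transfers. $\square$

**Remark 6.4.** The proof gives a quasi-equivalence of enhancements matching the objects $T_x$. So for every $Q$ as in Theorem 1.2, the minimal models of any two enhanced categorifications are isomorphic by an isomorphism fixing the vertices.

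## 7. Uniqueness in infinite rank

Let $(\mathcal C,\mathcal T)$ be a categorification of $Q$ with $\mathcal T$ locally bounded. Write $\mathcal C=\underline{\mathcal E}$ for a Frobenius category $\mathcal E$. Let $G$ be the minimal model for the associated enhancement. For a finite set $J$ of vertices, let $G_J$ be the quotient of $G$ by the closed ideal generated by the vertices outside $J$.

**Lemma 7.1.** *The dg algebra $G_J$ is the minimal model of an enhanced categorification of the full subquiver on $J$.*

*Proof.* Let $\mathcal P\subseteq\mathcal E$ be the projective objects and let $\mathcal M\subseteq\mathcal E$ be the preimage of $\mathcal T$. In the dg quotient $\mathcal M/\mathcal P$, the morphism complex from $X$ to $Y$ is the cone of

$$\operatorname{Hom}(X,\mathbf pY)\to\operatorname{Hom}(X,Y),$$

where $\mathbf pY$ is a projective resolution. Its cohomology is $\operatorname{Hom}_{\mathcal C}(X,Y[n])$ in degrees $n\le0$, and zero in positive degrees. Thus the natural functor to the enhancement of $\mathcal C$ identifies $\mathcal M/\mathcal P$ with the additive closure of $\Gamma$; compare [Pa, KY].

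Put $\mathcal Z=\operatorname{add}\{T_x\}_{x\notin J}$. The preimage of $\mathcal Z^{\perp_1}$ in $\mathcal E$ is a Frobenius category with stable category $\mathcal C_{[\mathcal Z]}$. Its projective objects form the preimage $\widetilde{\mathcal Z}$ of $\mathcal Z$ [BIRS, §II.2].

By the first paragraph, the dg category attached to this reduction is $\mathcal M/\widetilde{\mathcal Z}$. This is the dg quotient of $\Gamma$ by the vertices outside $J$. Restriction along a dg quotient is fully faithful on derived categories. Hence the $A_\infty$-category of simples for the reduction is the full subcategory on the $S_x$ with $x\in J$. Its dual bar construction is $G_J$. $\square$

*Proof of Theorem 1.5.* Let $G$ and $G'$ be the minimal models of the two categorifications. Choose finite sets $J_1\subseteq J_2\subseteq\cdots$ exhausting the vertices, whose full subquivers satisfy the hypotheses of Theorem 1.2. Let $A_n$ be the quotient of $G_{J_n}$ by the paths of length greater than $n$, and define $A'_n$ likewise. These are finite-dimensional dg algebras. In each degree and between each pair of vertices,

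$$G=\varprojlim A_n,\qquad G'=\varprojlim A'_n.$$

Let $I_n$ be the set of dg algebra isomorphisms $A_n\to A'_n$ fixing the vertices. It is nonempty by Lemma 7.1 and Remark 6.4. It is a torsor under the linear algebraic group $H_n$ of dg automorphisms of $A_n$ fixing the vertices.

These maps preserve the radical and the ideals generated by vertices. So for $m\ge n$ there are compatible maps $I_m\to I_n$ and $H_m\to H_n$.

Fix $n$. Since $k$ is algebraically closed, the images of the $H_m$ in $H_n$ form a descending chain of closed subgroups. This chain stabilizes. The images of the $I_m$ in $I_n$ are nested orbits of these subgroups, so they stabilize too.

The system $(I_n)$ thus satisfies the Mittag-Leffler condition, and its inverse limit is nonempty. An element of the limit is an isomorphism $G\cong G'$. Proposition 3.1 now gives $\mathcal C\simeq\mathcal C'$. $\square$
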